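\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ee}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\oT}{\overline T}
\newcommand{\oQ}{\overline Q}
\newcommand{\oG}{\overline G}
\newcommand{\oF}{\overline F}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}
\title[Controlled random walks in cones]{Heat kernel asymptotics for\\ controlled random walks in cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S_n$ be a random walk in $\R^d$ whose step distribution is selected at each time, by a controller or by two opposing players, from a family of centred uniformly elliptic laws with a bounded moment of order $r$. Let $\tau_x$ be the exit time of $x+S_n$ from a Lipschitz cone. We prove that the optimal value of the probability of $\{\tau_x>n\}$ is $n^{-p/2}V(x)L(x/\sqrt n)$, up to a polynomially smaller error, uniformly in the starting point. Here $V$ is a harmonic function of the killed controlled walk, while $p$ and $L$ come from a fully nonlinear heat equation. We also obtain a Berry--Esseen bound over convex sets for the position of the surviving walk. For convex cones and for smooth cones it suffices that $r>\max(2,p)$, and the threshold $p$ cannot be lowered. As a consequence, the Denisov--Wachtel asymptotics hold, uniformly and with a rate, for martingales with constant conditional covariance, without any Markov or stationarity assumption.
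\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Preliminaries and notation}
Fix $d\ge1$, $r>2$, $0<\lambda\le\Lambda$ and $M>0$. Let $\mathscr M$ be the set of centred probability measures $\mu$ on $\R^d$ whose covariance matrix $\Sigma_\mu$ has eigenvalues in $[\lambda,\Lambda]$ and for which $\int|y|^r\mu(dy)\le M$. We take $M$ so large that $\mathscr M$ contains the centred Gaussian laws with such covariances. A family $(\mu_{ij})_{i\in I,j\in J}$ in $\mathscr M$ defines a \emph{controlled random walk} $S_n=X_1+\dots+X_n$. Before step $k$, a first player selects $i$ and then a second player selects $j$, both knowing the past, and $X_k$ is drawn from $\mu_{ij}$.

Let $K$ be a Lipschitz cone. This means that $K=\{t\xi:t>0,\ \xi\in\Xi\}$, where $\Xi$ is a connected, open, non-dense subset of the unit sphere with Lipschitz boundary; for $d=1$ it means $K=(0,\infty)$. Every open convex cone other than $\R^d$ is of this kind. For $x\in K$ put
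\[
\tau_x=\inf\{k\ge1:x+S_k\notin K\}.
\]
The first player tries to minimise, and the second to maximise, one of the probabilities
\begin{equation}\label{probas}
\mathbb P(\tau_x>n)\quad\text{and}\quad \mathbb P\Big(\frac{x+S_n}{\sqrt n}\in A,\ \tau_x>n\Big).
\end{equation}
Backward induction expresses the values of these games through the operators
\begin{equation}\label{defQ}
Tg(x)=\inf_{i\in I}\sup_{j\in J}\int g(x+y)\,\mu_{ij}(dy),\qquad Qg=\one_K\,T(\one_Kg).
\end{equation}
Accordingly we write, with bold letters,
\[
\mathbf P(\tau_x>n)=Q^n1(x),\qquad \mathbf E\big(g(x+S_n);\tau_x>n\big)=Q^ng(x).
\]
A single law gives the usual random walk. If $I$ is a singleton, $\mathbf P$ is the largest probability over all martingales whose conditional step laws belong to the family, that is, a sublinear expectation in the sense of Peng \cite{Peng}. If $J$ is a singleton, it is the smallest one. For countable $I$ and $J$ no question of measurability arises. In general we take \eqref{defQ} as the definition and read the integrals as upper integrals, which are monotone, positively homogeneous and subadditive. For one player and a Borel family of laws, the iterates of a Borel function are universally measurable \cite[Chapter 7]{BS}.

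For a single law the probabilities \eqref{probas} have a long history. On the half-line, Grama and Xiao \cite{GX} found an approximation which is valid for all starting points at once. It is the product of the harmonic function of the killed walk and a normalised Dirichlet heat kernel. Sharper one-dimensional error terms and expansions are due to Denisov, Tarasov and Wachtel \cite{DTW} and Tarasov \cite{Tar}. In higher dimensions, Varopoulos \cite{Var99,Var14} compared walks and Brownian motion in cones and Lipschitz domains under strong moment assumptions. Denisov and Wachtel \cite{DW15,DW19,DW24} proved that $\mathbb P(\tau_x>n)\sim\varkappa V(x)n^{-p/2}$ for fixed $x$, together with conditioned limit theorems, and Denisov and Zhang \cite{DZ} extended this to Markov chains attracted to Brownian motion. These works rely on linear tools, such as factorisation identities, Green functions or a coupling with Brownian motion.

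For controlled walks, Peng's central limit theorem \cite{Peng} describes events whose probability is of order one. Gurel-Gurevich, Peres and Zeitouni \cite{GPZ} showed that control can change the exponent of the return probability, and Armstrong and Zeitouni \cite{AZ} identified this exponent in terms of a nonlinear parabolic equation. We know of no earlier exact asymptotics for persistence in a cone under control. The purpose of this paper is to show that the heat kernel approximation of \cite{GX} holds in this generality: in every dimension, in every Lipschitz cone, and for every game as above.

The role of the Laplacian is taken by the Isaacs operator
\[
F(H)=\tfrac12\inf_{i\in I}\sup_{j\in J}\tr(\Sigma_{\mu_{ij}}H),\qquad H\text{ a symmetric matrix}.
\]
Functions on $K$ are extended by zero, and equations are understood in the viscosity sense. Up to a constant factor, there is exactly one continuous function $h$ on $\R^d$ which is positive in $K$, vanishes outside $K$, and solves $F(D^2h)=0$ in $K$. It is homogeneous of some degree $p>0$. For cones of class $C^2$ this is due to Armstrong, Sirakov and Smart \cite{ASS}; Section \ref{sec-heat} includes a proof for Lipschitz cones. We call $\delta(x)=\dist(x,\R^d\setminus K)$ the \emph{depth} of $x$ and put
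\[
h_s(x)=\sup_{B(x,s)}h,\qquad x\in\overline K,\ s>0.
\]
There is $\beta>0$ such that
\begin{equation}\label{growth}
h_S(x)\le c\,(S/s)^\beta h_s(x),\qquad x\in\overline K,\ 0<s\le S.
\end{equation}
One can take $\beta=p$ if $K$ is convex, and $\beta=\max(1,p)$ if $K$ is of class $C^2$ (Lemma \ref{lem-unique}). Our only further assumption, which is in force throughout, is
\begin{equation}\label{moment}
r>\max(2,\beta).
\end{equation}
The first result provides the harmonic function of the killed controlled walk.

\begin{theorem}\label{thm-V}
The limit $V=\lim_{n\to\infty}Q^nh$ exists and satisfies $QV=V$. There are $c,\ee>0$ such that, on $K$,
\begin{equation}\label{Vh}
|V-h|\le c\,\rho^{-\ee}h_\rho\qquad\text{for all }\rho\ge1.
\end{equation}
In particular $V\le ch_1$, and $V(x)/h(x)=1+O(\delta(x)^{-\ee})$ as $\delta(x)\to\infty$. No other nonnegative solution of $QV=V$ satisfies \eqref{Vh}.
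\end{theorem}

As for ordinary walks, $V$ may vanish at some points close to the boundary.

We use $c$, with or without indices, for positive constants and $\alpha,\gamma,\ee$ for small positive exponents. They may change from line to line. Unless indicated, they depend only on $K$, $\mathscr M$, $F$, $\beta$ and the normalisation of $h$. The supremum norm is denoted by $\|\cdot\|$.

\subsection{Heat kernel asymptotic for the persistence probability}
Let $P_t$ be the nonlinear semigroup of the equation
\begin{equation}\label{heat}
\partial_tU=F(D^2U)
\end{equation}
in $K$, with zero boundary values. Define
\[
L(z)=\frac{P_11(z)}{h(z)},\qquad z\in K.
\]
By Lemma \ref{lem-L}, $L$ extends to a locally H\"older continuous function on $\overline K$, and $c^{-1}\le Lh_1\le c$. In particular $L(0)>0$.

\begin{theorem}\label{thm-tau}
There are $c,\ee>0$ such that, for all $n\ge1$ and $x\in K$,
\begin{equation}\label{main-tau}
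\Big|\mathbf P(\tau_x>n)-\frac{V(x)}{n^{p/2}}L\Big(\frac x{\sqrt n}\Big)\Big|
\le c\,R_n(x),\qquad R_n(x):=\frac{h_1(x)}{n^{p/2+\ee}}L\Big(\frac x{\sqrt n}\Big).
\end{equation}
\end{theorem}

Since $h_1\le cV$ at all points of sufficiently large depth, the following is immediate.

\begin{corollary}\label{cor-tau}
There is $\rho_0$ such that, uniformly over all $x$ with $\delta(x)\ge\rho_0$,
\[
\mathbf P(\tau_x>n)=\frac{V(x)}{n^{p/2}}L\Big(\frac x{\sqrt n}\Big)\big(1+O(n^{-\ee})\big).
\]
For every fixed $x\in K$ we have $\mathbf P(\tau_x>n)=L(0)V(x)n^{-p/2}+O(n^{-p/2-\ee})$.
\end{corollary}

We comment on the scope of these statements.

A1. For a single law of variance $1$ on the half-line, $h(x)=x$, $p=1$ and $L(z)=(2\Phi(z)-1)/z$, with $\Phi$ the standard normal distribution function. The main term is then that of \cite{GX}. Our exponent $\ee$ is not explicit, so in this case we do not improve the rates of \cite{GX,DTW}. For a single law in higher dimensions, \eqref{main-tau} is a version of the Denisov--Wachtel theorem with a rate, which is uniform in $x$ up to the boundary.

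A2. Control changes the exponent. Let $K$ be the quadrant, and take two laws with covariances
$\left(\begin{smallmatrix}1&\varrho\\ \varrho&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&2\varrho\\ 2\varrho&4\end{smallmatrix}\right)$, where $0<|\varrho|<1$. Each of the two walks has the exponent $p_0=\pi/\arccos(-\varrho)\ne2$. Nevertheless $p<p_0$ for a maximising controller who may switch between them, and $p>p_0$ for a minimising one.

Indeed, in the first case $h$ is superharmonic for both linear operators. In coordinates where one of them is the Laplacian, integrating the angular inequality against $\sin(p_0\vartheta)$ gives $p\le p_0$, with equality only if $h$ is harmonic for that operator. Thus $p=p_0$ would make $h$ harmonic for both, whence $h(x_1,2x_2)=Ch(x_1,x_2)$. As $h$ vanishes linearly on each half-axis, this forces $C=2=2^{p-1}$, contradicting $p_0\neq2$. The second case is symmetric. For Pucci's operators in planar cones, $p$ is computed by Leoni \cite{Leoni}.

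A3. Let $K$ be convex and $p>2$. Then $r>p$ cannot be replaced by any condition with $r<p$. Choose $r<r'<p$ and a unit vector $e\in K$. The number $p$ depends only on the covariances, so we may assume that every $\mu_{ij}$ gives mass at least $ct^{-r'}$ to $\{se:s\ge t\}$ for large $t$. After a first step of this kind, with $t$ a large multiple of $\sqrt n$, the walk survives with probability at least $1/2$ by \eqref{exit} below. Hence $\mathbf P(\tau_x>n)\ge cn^{-r'/2}$. The borderline case $r=p$, which is known for a single law \cite{DW19}, is not covered here.

\subsection{A conditioned heat kernel limit theorem}
Let $\mathcal F$ be the class of functions $f=\varphi\one_A$, where $A\subseteq\R^d$ is a convex Borel set and $\varphi:\R^d\to[0,1]$ is $1$-Lipschitz. For $f\in\mathcal F$ put $L_f=P_1f/h$. This function also extends continuously to $\overline K$, and $L_1=L$.

\begin{theorem}\label{thm-clt}
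There are $c,\ee>0$ such that, for all $f\in\mathcal F$, $n\ge1$ and $x\in K$,
\begin{equation}\label{main-clt}
\Big|\mathbf E\Big(f\Big(\frac{x+S_n}{\sqrt n}\Big);\tau_x>n\Big)-\frac{V(x)}{n^{p/2}}L_f\Big(\frac x{\sqrt n}\Big)\Big|\le c\,R_n(x).
\end{equation}
\end{theorem}

Dividing by \eqref{main-tau}, we obtain a Berry--Esseen bound.

\begin{corollary}
Uniformly over $f\in\mathcal F$ and all $x$ with $\delta(x)\ge\rho_0$,
\[
\frac{\mathbf E\big(f((x+S_n)/\sqrt n);\tau_x>n\big)}{\mathbf P(\tau_x>n)}=\frac{L_f}{L}\Big(\frac x{\sqrt n}\Big)+O(n^{-\ee}).
\]
\end{corollary}

For a single law the left-hand side is a conditional expectation. In general, the functional $f\mapsto L_f(0)/L(0)$ is the nonlinear counterpart of the Rayleigh law.

If all covariances coincide, then $F$ is linear, although $Q$ is not. This leads to a statement about ordinary probabilities.

\begin{theorem}\label{thm-mart}
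Let $(X_k)$ be adapted to a filtration $(\mathscr F_k)$. Assume that, almost surely, the conditional law of $X_k$ given $\mathscr F_{k-1}$ belongs to $\mathscr M$ and has the identity as covariance. Let $h,p,\beta,L_f$ correspond to $F(H)=\frac12\tr H$, and assume \eqref{moment}. Then the limit
\[
\mathcal V(x)=\lim_{n\to\infty}\mathbb E\big(h(x+S_n);\tau_x>n\big)
\]
exists, and \eqref{Vh}, \eqref{main-tau}, \eqref{main-clt} hold with $\mathcal V,\mathbb P,\mathbb E$ in place of $V,\mathbf P,\mathbf E$. The constants do not depend on the martingale.
\end{theorem}

The proofs have two parts. On large scales, $Q^n$ is close to $P_n$; here we use an error estimate of Turanova \cite{Tur}, which extends work of Caffarelli and Souganidis \cite{CS}. This additive error is much larger than $n^{-p/2}$. The main step, Lemma \ref{lem-key}, converts it into a relative error at the boundary, by comparing two discrete solutions through all scales down to the unit scale. Its mechanism is adapted from the proofs of the boundary Harnack principle by Bass and Burdzy \cite{BB} and De Silva and Savin \cite{DS1,DS2}. Our version allows unbounded jumps and needs no discrete Harnack inequality. It also loses nothing in the growth exponent, which is why \eqref{moment} suffices.

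\section{Preliminary statements}

\subsection{Properties of the heat kernel}\label{sec-heat}
A Lipschitz cone has the following standard properties, for some $\kappa\in(0,1/4]$ and $b\ge4$.
\begin{itemize}
\item[(K1)] If $x\in\overline K$, then $B(x,s)$ contains a ball of radius $\kappa s$ lying in $K$. If $x\notin K$, it contains such a ball lying outside $\overline K$.
\item[(K2)] Let $x\in\overline K$ and $\sigma\in(0,1]$. Two points of $B(x,s)$ of depth at least $\sigma s$ are joined by a chain of at most $c\log(2/\sigma)$ consecutively intersecting balls, of radii at least $\sigma s/c$, whose doubles lie in $K\cap B(x,bs)$.
\end{itemize}

Put $\oF(H)=\frac12\sup_{\mu\in\mathscr M}\tr(\Sigma_\mu H)$. This is a Pucci operator, and $F(H)-F(H')\le\oF(H-H')$. Let $G_t$ and $\oG_t$ be the semigroups of $F$ and $\oF$ in the whole space. A \emph{solution} is a continuous solution of \eqref{heat}, and a \emph{subsolution} is a continuous function with $\partial_tw\le\oF(D^2w)$. Write $C_s(t,x)=(t-s^2,t]\times B(x,s)$. We use the following classical facts; see \cite{CIL,CKLS,IS,Wang}.
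\begin{itemize}
\item[(P1)] The Cauchy and Dirichlet problems with continuous data are uniquely solvable in $\R^d$, $K$ and $K\cap B(0,R)$. The comparison principle holds for functions of polynomial growth. The strong maximum principle holds, and locally uniform limits of solutions are solutions.
\item[(P2)] Nonnegative multiples of solutions are solutions. The difference of two solutions is a subsolution. If it is nonpositive on $\partial K$, then its positive part, extended by zero, is a subsolution across $\partial K$.
\item[(P3)] Differences of solutions satisfy the interior H\"older estimate and, if nonnegative, the Harnack inequality of Krylov and Safonov. By (K2), if such a difference $w$ is nonnegative in the part of $C_{bs}(t,x)$ over $K$, then $w(t',y')\ge c_\sigma w(t-2s^2,y)$ for $t'\in[t-s^2,t]$ and $y,y'\in B(x,s)$ of depth at least $\sigma s$. If $w$ does not depend on time, one can take $c_\sigma=c\sigma^N$ for a fixed $N$.
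\item[(P4)] If $w\ge0$ is a subsolution in $C_s(t,x)$ which vanishes outside $K$, then
\[
w(t,x)\le c\,(\delta(x)/s)^\alpha\sup\nolimits_{C_s(t,x)}w.
\]
This is the weak Harnack inequality, iterated with the help of (K1).
\end{itemize}

For $f=\varphi\one_A\in\mathcal F$ and $\theta\in(0,1]$ let
\begin{equation}\label{ftheta}
f^\theta=f\,\one_K\min\big(1,\dist(\cdot,\partial K\cup\partial A)/\theta\big).
\end{equation}
This function is $(2/\theta)$-Lipschitz and increases as $\theta\downarrow0$. We define $P_tf=\lim_{\theta\to0}P_tf^\theta$. By (P3) and (P4), this is a solution for $t>0$, with values in $[0,1]$, which vanishes continuously on $\partial K$.

The first lemma is the classical Carleson estimate and its consequences.

\begin{lemma}\label{lem-h}
There is a continuous function $h$, positive in $K$ and zero outside, with $F(D^2h)=0$ in $K$. Every such function satisfies \eqref{growth} with $\beta=N$. Moreover, for $x\in\overline K$, $y,y'\in B(x,s)$ and $\sigma\in(0,1]$,
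\begin{gather}
h_s(x)\le c\,\sigma^{-N}h(y)\quad\text{if }\delta(y)\ge\sigma s,\label{carleson}\\
h(y)\le c\Big(\frac{\delta(y)}s\Big)^\alpha h_s(x),\qquad |h(y)-h(y')|\le c\Big(\frac{|y-y'|}s\Big)^\alpha h_s(x).\label{holder-h}
\end{gather}
\end{lemma}

\begin{proof}
Let $g$ be a positive stationary solution in $K\cap B(x,2bs)$ vanishing on $\partial K$. Let $z$ maximise $g(z)(2s-|z-x|)^N$ over $\overline{B(x,2s)}$, and put $\rho=2s-|z-x|$. Then $g\le2^Ng(z)$ in $B(z,\rho/2)$, so (P4) gives $\delta(z)\ge c\rho$. By (P3), $g(z)\le c(\sigma\rho/s)^{-N}g(y)$ for $y$ as in \eqref{carleson}. Therefore
\[
\sup_{B(x,s)}g\le(\rho/s)^Ng(z)\le c\,\sigma^{-N}g(y).
\]
This proves \eqref{carleson}. Applying it in $B(x,S)$, to a point of $B(x,s)$ of depth at least $\kappa s$, gives \eqref{growth}. Then \eqref{holder-h} follows from (P4) and the interior H\"older estimate.

For existence, solve $F(D^2g_R)=0$ in $K\cap B(0,R)$ with boundary values $\delta$, and normalise $g_R$ at a fixed point of $K$. The above estimates make this family locally bounded and equicontinuous, and any limit point as $R\to\infty$ will do.
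\end{proof}

The next lemma is a boundary Harnack principle. Compare \cite{DS1,DS2} and, for fully nonlinear parabolic equations, \cite{BG}. We include the short proof of the form that we need.

\begin{lemma}\label{lem-BH}
Let $x\in\overline K$ and $a,\eta\ge0$, and let $C_s$ denote the part of $C_s(t,x)$ over $K$. Let $U\ge0$ be a bounded solution in $C_s$, continuous up to $\partial K$. In the upper bounds for $U$ and in part 3, assume also that $U=0$ on $\partial K$.

1. If $U\le ah+\eta h_s(x)$ in $C_s$, then $U\le(a+c\eta)h$ in $C_{s/2}$. If $U\ge ah-\eta h_s(x)$ in $C_s$, then $U\ge(a-c\eta)h$ in $C_{s/2}$.

2. There is $\sigma_0\in(0,\kappa]$ with the following property. If $U\ge ah$ in $C_s$, and $U\ge(a+\eta)h$ at the points of $C_s$ of depth at least $\sigma_0s$, then $U\ge(a+\eta/2)h$ in $C_{s/2}$. For $\eta\le a$, the same holds with the inequalities reversed and $-\eta$ in place of $\eta$.

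3. For $\rho\le s/2$ we have $\osc_{C_\rho}U/h\le c\,(\rho/s)^\alpha\sup_{C_s}U/h_s(x)$.
\end{lemma}

\begin{proof}
1. Let $\sigma$ be small. By \eqref{carleson}, with $a'=a+c_\sigma\eta$, the subsolution $w=(U-a'h)^+$ vanishes at the points of $C_s$ of depth at least $\sigma s$. Also $w\le\eta h_s(x)$. By (P4) and \eqref{growth},
\[
w\le c\,\sigma^\alpha\eta h_s(x)\le\tfrac12\eta\, h_{s/2}(x)\quad\text{in }C_{s/2},
\]
once $\sigma$ is fixed small enough. Thus the hypothesis holds with $(a',\eta/2,s/2)$ in place of $(a,\eta,s)$. Iterating, we get $U(t,x)\le(a+2c_\sigma\eta)h(x)$. We apply this at each point $(t',x')$ of $C_{s/2}$, with radius $s/2$, noting that $h_s(x)\le ch_{s/2}(x')$. For the lower bound use $a'=(a-c_\sigma\eta)^+$ and $w=(a'h-U)^+$.

2. By \eqref{holder-h}, $U\ge(a+\eta)h-c\,\sigma_0^\alpha\eta h_s(x)$ in $C_s$. Apply part 1 and take $\sigma_0$ small. The reversed statement is proved in the same way.

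3. By part 1 with $a=0$, we have $U/h\le c\sup_{C_s}U/h_s(x)$ in $C_{s/2}$. Let $b\rho\le s/2$, and let $m$ and $m+\omega$ be the infimum and supremum of $U/h$ in $C_{b\rho}$. Take $y\in B(x,\rho)$ of depth at least $\kappa\rho$. One of the nonnegative functions $U-mh$ and $(m+\omega)h-U$ is at least $\omega h(y)/2$ at $(t-2\rho^2,y)$. By (P3) and \eqref{carleson}, this function is at least $c\,\omega h$ at the points of $C_\rho$ of depth at least $\sigma_0\rho$. By part 2, the oscillation of $U/h$ in $C_{\rho/2}$ is at most $(1-c/2)\omega$. It remains to iterate.
\end{proof}

\begin{lemma}\label{lem-unique}
The function $h$ is unique up to a factor and is homogeneous of a degree $p>0$. The bound \eqref{growth} holds with $\beta=p$ if $K$ is convex, and with $\beta=\max(1,p)$ if $K$ is of class $C^2$.
\end{lemma}

\begin{proof}
Let $h'$ be a second such function. We apply part 1 of Lemma \ref{lem-BH}, with $a=0$ and $x=0$, to both $h'/h$ and $h/h'$. This gives $\sup h'/h\le c\inf h'/h$ over $K\cap B(0,s/2)$ for every $s$, so $h'/h$ is bounded. Part 3, with $s\to\infty$, shows that $h'/h$ is constant. Taking $h'=h(t\,\cdot)$ gives homogeneity, and $p>0$ because $h$ is continuous at $0$.

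Let $K$ be convex and $x\in\overline K$. Then $U=h(x+\cdot)$ is a solution in $K$, and $\delta(x+y)\ge\delta(y)$. By \eqref{carleson}, $U\ge c\,h_S(x)h/h_S(0)$ at the points of $B(0,S)$ of depth at least $\sigma_0S$. By part 2 of Lemma \ref{lem-BH}, this holds throughout $K\cap B(0,S/2)$ with a smaller $c$. Taking the supremum over $B(0,s)$ gives $h_s(x)\ge c(s/S)^ph_S(x)$ for $s\le S/2$, and hence \eqref{growth} with $\beta=p$.

If $K$ is of class $C^2$, Hopf's lemma and the exterior ball barrier show that $h(x)$ is comparable to $\delta(x)|x|^{p-1}$. So $h_s(x)$ is comparable to $(\delta(x)+s)(|x|+s)^{p-1}$, and the last claim follows.
\end{proof}

From now on we fix $q\in(\beta,r)$, and we assume that $\beta+\alpha\le q$.

\begin{lemma}\label{lem-L}
For $f\in\mathcal F$, the function $L_f$ extends to a locally H\"older continuous function on $\overline K$, and $0\le L_f\le L$. We have $c^{-1}\le Lh_1\le c$. For $z\in\overline K$, $y\in K$ and $t\in(0,1]$,
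\begin{equation}\label{freeze}
|P_tf(y)-L_f(z)h(y)|\le c\,\rho^\alpha\frac{h_\rho(z)}{h_1(z)},\qquad \rho:=|y-z|+\sqrt{1-t}.
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem-BH} to $U=P_tf\le1$ in $C_{1/2}(1,z)$. Parts 1 and 3 give the extension, the bound $L_f\le c/h_1$, and \eqref{freeze} for $\rho<1/4$. For $\rho\ge1/4$, both terms on the left of \eqref{freeze} are at most $ch_\rho(z)/h_1(z)$. Finally, comparison with a solution in a ball shows that $P_t1(y)\ge c$ for $t\le1$ and $\delta(y)\ge\sigma_0/2$. Part 2, with $a=0$, then gives $L(z)\ge c/h_1(z)$.
\end{proof}

\subsection{Technical results}
Let $\oT g(x)=\sup_{\mu\in\mathscr M}\int g(x+y)\mu(dy)$ and $\oQ g=\one_K\oT(\one_Kg)$. These are operators of the form \eqref{defQ}, associated with $\oF$, and they are sublinear. The operators $T$ and $Q$ are monotone and positively homogeneous. In place of linearity we have
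\begin{equation}\label{domination}
T^ng-T^ng'\le\oT^n(g-g'),\qquad Q^ng-Q^ng'\le\oQ^n(g-g')^+\le\oT^n(g-g')^+.
\end{equation}
By (P1) and (P2), likewise $P_tg-P_tg'\le\oG_t(g-g')^+$.

\begin{lemma}\label{lem-moments}
For $0<\nu\le r$, $n\ge1$ and $t>0$,
\begin{equation}\label{mom}
\oT^n|\cdot-x|^\nu(x)\le c_\nu n^{\nu/2},\qquad \oG_t|\cdot-x|^\nu(x)\le c_\nu t^{\nu/2}.
\end{equation}
If $0\le g\le1$, then in $K$
\begin{equation}\label{exit}
0\le T^ng-Q^ng\le c\,(\sqrt n/\delta)^r,\qquad 0\le G_tg-P_tg\le c\,(\sqrt t/\delta)^r,
\end{equation}
where in the second bound $g$ is continuous and vanishes outside $K$.
\end{lemma}

\begin{proof}
It suffices to prove \eqref{mom} for $\nu=r$ and $x=0$. Let $\phi_t(y)=(Dt+|y|^2)^{r/2}$ with $D\ge1$. For $k\ge1$ we have $|D^2\phi_k(y+z)|\le c(\phi_k(y)^{1-2/r}+|z|^{r-2})$. Taylor's formula gives $\oT\phi_k\le\phi_k+c\phi_k^{1-2/r}$, which is at most $\phi_{k+1}$ if $D$ is large. For large $D$ we also have $\partial_t\phi_t\ge\oF(D^2\phi_t)$. This proves \eqref{mom}.

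Fix $x\in K$ and let $\psi=|\cdot-x|^r/\delta(x)^r$. By convexity $\oT^k\psi\ge\psi$, and $\psi\ge1$ outside $K$. The function $w_k=T^kg-Q^kg$ is at most $1$, and $w_{k+1}\le\oT w_k$ in $K$. By induction $w_k\le\oT^k\psi$, so \eqref{exit} follows from \eqref{mom}. In continuous time the same argument uses the comparison principle.
\end{proof}

We need a central limit theorem with a rate. For convex or concave $F$ it follows from Taylor's formula and the Evans--Krylov estimates. For general $F$ we use the following result.

Let $\mathcal D=(0,t_0)\times B(x_0,1)$. A continuous function $u$ is called a \emph{$\rho$-subsolution} in $\mathcal D$ if $\partial_t\pi\le F(D^2\pi)$ whenever $\pi$ is the sum of a linear function of time and a quadratic polynomial in space, and $\pi\ge u$ in a cylinder $C_\rho(t,x)\subset\mathcal D$ with equality at $(t,x)$. Reversing the inequalities defines $\rho$-supersolutions.

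\begin{lemma}[{Turanova \cite[Theorem 1.1 and its full form in Section 6]{Tur}}]\label{lem-Tur}
Let $U$ be a solution and $u$ a $\rho$-subsolution in $\mathcal D$. Suppose that their supremum norms, their Lipschitz constants in space and their $\frac12$-H\"older constants in time are at most $A$. If $u\le U$ on the parabolic boundary, then $u\le U+c\rho^\gamma$ in $\mathcal D$, where $c,\gamma>0$ depend only on $d,\lambda,\Lambda,t_0,A$. The symmetric statement holds for $\rho$-supersolutions.
\end{lemma}

\begin{lemma}\label{lem-CLT}
For every bounded Lipschitz function $g$ and $n\ge1$,
\[
\|T^ng-G_ng\|\le c\,\Lip(g)\,n^{1/2-\gamma}.
\]
In particular, the same holds for $\oT$ and $\oG$.
\end{lemma}

\begin{proof}
Let $t_0=1/(2d\Lambda)$ and $\xi=\sqrt{t_0/n}$; by \eqref{mom} we may assume that $\xi$ is small. Let $T_\xi$ be the operator $T$ with steps multiplied by $\xi$. By scaling, it suffices to prove that $\|T_\xi^ng-G_{t_0}g\|\le c\xi^\gamma$ when $\Lip(g)\le1$.

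Put $U(t)=G_tg$. Define $u(t)=g+t\xi^{-2}(T_\xi g-g)$ for $0\le t\le\xi^2$, and $u(t+\xi^2)=T_\xi u(t)$ for $t\ge0$. Both functions are $1$-Lipschitz in space. By \eqref{mom}, they are $\frac12$-H\"older in time with a constant $c$. So $E=\sup_{t\le t_0}\|u(t)-U(t)\|$ is at most $c$.

Let $\rho=\xi^{(r-2)/r}>\xi$, and let $\pi$ be a test polynomial touching $u$ from above in $C_\rho(t,x)$, where $t\ge\rho^2$. The polynomial $\pi(t,x+y)-\pi(t,x)$ is at least $-|y|$ for $|y|\le\rho$. Hence its gradient at $0$ has norm at most $1$, and its Hessian has eigenvalues at least $-2/\rho$. It is therefore at least $-|y|-|y|^2/\rho$ for all $y$. It does not depend on $t$, and $u\le\pi$ at time $t-\xi^2$ in $B(x,\rho)$. Consequently, for all $y\in\R^d$,
\[
u(t-\xi^2,x+y)\le\pi(t-\xi^2,x+y)+3|y|^r\rho^{1-r}.
\]
On quadratic polynomials $T_\xi\pi=\pi+\xi^2F(D^2\pi)$. Applying $T_\xi$, we get
\[
\partial_t\pi-F(D^2\pi)\le3M\xi^{r-2}\rho^{1-r}=3M\rho.
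\]
It follows that, for any $x_0$, the function
\[
u(t,y)-3M\rho t-E\big(|y-x_0|^2+d\Lambda t\big)
\]
is a $\rho$-subsolution in $\mathcal D$. It lies below $U$ on the parabolic boundary. We subtract the constant $g(x_0)$ from both functions and apply Lemma \ref{lem-Tur}. This gives $u(t,x_0)-U(t,x_0)\le E/2+c\rho^\gamma$ for $t\le t_0$. The opposite bound is symmetric. Hence $E\le E/2+c\rho^\gamma$, which is the claim.
\end{proof}

\begin{lemma}\label{lem-decay}
1. For $n\ge1$ we have $\oQ^n1\le c\big((1+\delta)/\sqrt n\big)^\alpha$.

2. Let $Z$ be $\partial K$ or the boundary of a convex set, and put $\psi_s=\min(1,s/\dist(\cdot,Z))$. Then $\oG_t\psi_s\le c\,(s/\sqrt t)^\alpha$ for all $s,t>0$.
\end{lemma}

\begin{proof}
There is $c_0\in(0,1/2)$ with the following property. If $g\le1$, and $g\le0$ on a ball of radius $\kappa\ell/2$ contained in $B(y,2\ell)$, then
\begin{equation}\label{hit}
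\oG_{\ell^2}g(y)\le1-c_0\quad\text{and}\quad\oT^{\ell^2}g(y)\le1-c_0.
\end{equation}
Here $g$ is bounded, and continuous in the first bound, while in the second $\ell\ge\ell_0$ is a large integer. To see this, bound $g$ by $1$ minus a Lipschitz bump. Then use scaling and the strong maximum principle for the first bound, and Lemma \ref{lem-CLT} for the second.

1. We claim that, for a large integer $D$ and all integers $\ell\ge\ell_0$,
\begin{equation}\label{contract}
\oQ^{\ell^2}\Big(1+\frac\delta{D\ell}\Big)\le\Big(1-\frac{c_0}2\Big)\Big(1+\frac\delta\ell\Big).
\end{equation}
By \eqref{mom}, $\oT^{\ell^2}\delta\le\delta+c\ell$. Where $\delta\le\ell$, (K1) and \eqref{hit} bound the left-hand side by $1-c_0+c/D$. Where $\delta\ge\ell$, it is at most $1+c\delta/(D\ell)\le\frac34(1+\delta/\ell)$. This proves \eqref{contract}.

Given $y$, let $\ell_j=D^{j-1}\lceil\ell_0+\delta(y)\rceil$, and let $k\ge0$ be maximal with $\ell_1^2+\dots+\ell_k^2\le n$. Applying \eqref{contract} with $\ell_k,\dots,\ell_1$ in turn gives $\oQ^n1(y)\le2(1-c_0/2)^k$, as required.

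2. Let $\ell=4s/\kappa$. Every ball of radius $\ell$ contains a ball of radius $\kappa\ell$ disjoint from $Z$, by (K1) or by the existence of supporting hyperplanes. On the concentric ball of half the radius we have $\psi_s\le1/2$. So \eqref{hit}, applied to $2\psi_s-1$, gives $\oG_{\ell^2}\psi_s\le1-c_0/2$.

Also $\psi_s(y+z)\le2(s+|z|)/\dist(y,Z)$, so \eqref{mom} gives $\oG_{\ell^2}\psi_s\le c_1s/\dist(\cdot,Z)$, where we may assume $c_1\ge1$. Together these bounds yield $\oG_{\ell^2}\psi_s\le(1-c_0/2)\psi_{2c_1s}$. Iteration proves the claim.
\end{proof}

\section{Construction of the harmonic function}

\subsection{Auxiliary results}
We first transfer Lemma \ref{lem-CLT} to the killed walk.

\begin{lemma}\label{lem-killed}
Let $s\ge1$, and let $g:\R^d\to[0,1]$ vanish outside $K$ and satisfy $\Lip(g)\le1/s$. Then, for all $n\ge0$,
\[
\|Q^ng-P_ng\|\le c\,(1+n/s^2)\,s^{-\gamma}.
\]
\end{lemma}

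\begin{proof}
Since $g\le\delta/s$, \eqref{mom} gives $Q^ng\le(\delta+c\sqrt n)/s$. We use this when $n\le s(1+\delta)$, and part 1 of Lemma \ref{lem-decay} otherwise. We argue in the same way for $P_t$, using (P4). After decreasing $\alpha$, we obtain for all $n$ and $t$
\begin{equation}\label{layer}
Q^ng\le c\big((1+\delta)/s\big)^\alpha,\qquad P_tg\le c\,(\delta/s)^\alpha.
\end{equation}
The maximum principle for $P_tg(\cdot+z)-P_tg$ in $K\cap(K-z)$ now shows that
\[
\|P_tg(\cdot+z)-P_tg\|\le c\,(|z|/s)^\alpha.
\]

Let $\gamma_1<1/2$ be the exponent in Lemma \ref{lem-CLT}. Each function $\phi=P_tg$ is within $cs^{-\alpha\gamma_1}$ of a function with Lipschitz constant $cs^{\gamma_1-1}$. Hence $\|T^k\phi-G_k\phi\|\le cs^{-\alpha\gamma_1}$ for $k\le2s^2$. Put
\[
\theta=\frac{\alpha\gamma_1}4,\qquad\theta'=\frac{\theta(r-2)}{2r},\qquad m=\lceil s^{2-2\theta}\rceil,\qquad\ell=s^{1-\theta'}.
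\]
By \eqref{exit}, for $k\le m$ and at points of depth at least $\ell$,
\[
|Q^k\phi-P_k\phi|\le\omega:=c\,s^{-4\theta}+c\,s^{-\theta(r+2)/2}.
\]
Let $e_n=\|Q^ng-P_ng\|$. We use \eqref{layer} at depth less than $\ell$. At the other points we use the last bound and the fact that $Q^k$ is a contraction for $\|\cdot\|$. This gives
\[
e_{n+k}\le\max\big(c\,s^{-\alpha\theta'},\ e_n+\omega\big),\qquad k\le m.
\]
So $e_n\le cs^{-\alpha\theta'}+(1+n/s^2)s^{2\theta}\omega$, and $s^{2\theta}\omega$ is bounded by a negative power of $s$ because $r>2$.
\end{proof}

\begin{lemma}\label{lem-almost}
For $s\ge1$ and $0\le k\le s^2$ we have $|Q^kh-h|\le c\,s^{-\gamma}h_s$ on $K$.
\end{lemma}

\begin{proof}
Fix $x\in K$. Let $R\ge1$, $S=Rs$ and $\xi=R^{-r/\alpha}$. Let $\chi(y)=\min(1,(2-2|y-x|/S)^+)$ and
\[
g(y)=\inf_z\Big(h(z)\chi(z)+h_S(x)\frac{|y-z|}{\xi S}\Big).
\]
Then $0\le g\le h\chi\le h_S(x)$. By \eqref{holder-h}, \eqref{growth} and $\beta<r$,
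\[
0\le h(y)-g(y)\le c\,h_S(x)\big(\xi^\alpha+|y-x|^r/S^r\big).
\]
Since $P_kh=h$, it follows from \eqref{domination} and \eqref{mom} that
\[
|Q^kh-Q^kg|(x)+|h-P_kg|(x)\le c\,h_S(x)R^{-r}.
\]
If $\xi s\ge1$, Lemma \ref{lem-killed} applies to $g/h_S(x)$ and gives $\|Q^kg-P_kg\|\le ch_S(x)\xi^{-3}s^{-\gamma}$. As $h_S(x)\le cR^\beta h_s(x)$, we obtain
\[
|Q^kh-h|(x)\le c\,h_s(x)\big(R^{\beta-r}+R^{\beta+3r/\alpha}s^{-\gamma}\big).
\]
We conclude by taking for $R$ a small power of $s$.
\end{proof}

We come to the main step. For $x\in K$ and $s>0$ define the weight
\[
\Omega_{x,s}(y)=h_s(x)\big(1+|y-x|/s\big)^q.
\]
By \eqref{growth},
\begin{equation}\label{hOmega}
h_s(y)\le c\,\Omega_{x,s}(y),\qquad y\in K.
\end{equation}
The lemma below says that an error of size $h_{\sqrt n}(x)$ is reduced, after $n$ steps, to an error of the size of $h$ at the smallest available scale.

\begin{lemma}\label{lem-key}
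Let $x\in K$, $n\ge1$, $\rho\ge1$ and $a,\eta\ge0$. Let $u,v\ge0$ be functions on $K$, bounded by a multiple of $(1+|y|)^q$. Assume that
\begin{equation}\label{key-hyp}
Q^kv(y)\ge h(y)/2\quad\text{for }0\le k\le n\text{ and }\delta(y)\ge\rho,
\end{equation}
and that $|u-av|\le\eta\,\Omega_{x,\sqrt n}$ on $K$. Then
\[
|Q^nu(x)-aQ^nv(x)|\le c\,\eta\,\big(Q^nv(x)+h_\rho(x)\big),
\]
where $c$ does not depend on $\rho$.
\end{lemma}

\begin{proof}
We start with two estimates for the weight. Let $s\ge1$. By \eqref{mom} and the inequality $1+|y+z-x|/s\le(1+|y-x|/s)(1+|z|/s)$,
\begin{equation}\label{w1}
\oQ^k\Omega_{x,s}\le c\,\Omega_{x,s},\qquad k\le s^2.
\end{equation}
Next, let $|y-x|\le s$ and $s^2/2\le k\le s^2$, and put $\zeta=(1+\delta(y))/s$. For any $R>0$ we have $t^q\le R^q+R^{q-r}t^r$ for $t\ge0$. Lemma \ref{lem-decay} and \eqref{mom} therefore bound $\oQ^k\Omega_{x,s}(y)$ by $ch_s(x)(R^q\zeta^\alpha+R^{q-r})$. Choosing $R=\zeta^{-\alpha/r}$ gives
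\begin{equation}\label{w2}
\oQ^k\Omega_{x,s}(y)\le c\,\zeta^{\alpha'}h_s(x),\qquad\alpha'=\alpha(1-q/r)>0.
\end{equation}

Let $\theta\in(0,1/2)$ and $\sigma\in(0,\theta/2)$ be constants to be chosen. Put $n_0=n$, $n_{j+1}=\lfloor\theta^2n_j\rfloor$ and $s_j=\sqrt{n_j}$. Let $l$ be the first index with $\sigma s_l<\rho$. For $j<l$ we have $\theta s_j\ge2$, so $\theta s_j/2\le s_{j+1}\le\theta s_j$. In particular $n_l\ge1$.

Write $u_j=Q^{n-n_j}u$, $v_j=Q^{n-n_j}v$ and $\eta_j=2^{-j}\eta$. We prove by induction on $j\le l$ that
\begin{equation}\label{induction}
u_j-a_jv_j\le\eta_j\,\Omega_{x,s_j}\quad\text{on }K,
\end{equation}
where $a_0=a$ and $a_{j+1}=a_j+c_\sigma\eta_j$. For $j=0$ this is the hypothesis. Assume \eqref{induction} for some $j<l$. By homogeneity and \eqref{domination},
\[
w:=u_{j+1}-a_jv_{j+1}\le\eta_j\,\oQ^k\Omega_{x,s_j},\qquad k=n_j-n_{j+1}\in[s_j^2/2,s_j^2].
\]
We distinguish three cases.

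Case (i): $|y-x|\ge s_j$. By \eqref{w1} and \eqref{growth},
\[
w(y)\le c\,\eta_jh_{s_j}(x)\big(|y-x|/s_j\big)^q\le c\,\theta^{q-\beta}\eta_j\,\Omega_{x,s_{j+1}}(y).
\]
Since $q>\beta$, we can fix $\theta$ so that $c\,\theta^{q-\beta}\le1/2$.

Case (ii): $|y-x|<s_j$ and $\delta(y)<\sigma s_j$. As $\sigma s_j\ge1$, \eqref{w2} and \eqref{growth} give
\[
w(y)\le c\,\sigma^{\alpha'}\eta_jh_{s_j}(x)\le c\,\sigma^{\alpha'}\theta^{-\beta}\eta_j\,\Omega_{x,s_{j+1}}(y).
\]
We fix $\sigma$ so that $c\,\sigma^{\alpha'}\theta^{-\beta}\le1/2$.

Case (iii): $|y-x|<s_j$ and $\delta(y)\ge\sigma s_j$. Here $\delta(y)\ge\rho$. By \eqref{w1}, \eqref{carleson} and \eqref{key-hyp},
\[
w(y)\le c\,\eta_jh_{s_j}(x)\le c\,\sigma^{-N}\eta_jh(y)\le c_\sigma\eta_jv_{j+1}(y).
\]
This determines $c_\sigma$.

Since $v_{j+1}\ge0$, in all three cases $w-c_\sigma\eta_jv_{j+1}\le\eta_{j+1}\Omega_{x,s_{j+1}}$. This is \eqref{induction} for $j+1$.

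We now apply $Q^{n_l}$ to \eqref{induction} with $j=l$, and use \eqref{domination} and \eqref{w1}. As $a_l\le a+2c_\sigma\eta$ and $s_l<\rho/\sigma$,
\[
Q^nu(x)\le(a+2c_\sigma\eta)\,Q^nv(x)+c\,\eta\,h_\rho(x).
\]
For the lower bound, we run the same induction for $a_jv_j-u_j$, with $a_{j+1}=(a_j-c_\sigma\eta_j)^+$. The coefficients remain nonnegative, so homogeneity still applies. If $a_{j+1}=0$, the required inequality is trivial because $u_{j+1}\ge0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-V}}
Put $V_n=Q^nh$. We use Lemma \ref{lem-key} with $v=h$, and verify its hypothesis \eqref{key-hyp} by induction. By \eqref{carleson}, there is $c_1\ge1$ such that $h_\rho(y)\le c_1h(y)$ whenever $\delta(y)\ge\rho$. Fix a large integer $\rho$, let $m_j=2^j\rho^2$, and consider the statement
\begin{equation}\label{boot}
|V_k-h|\le\frac{h_\rho}{2c_1}\quad\text{on }K,\qquad0\le k\le m_j.
\end{equation}
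Lemma \ref{lem-almost} gives $|V_k-h|\le c\rho^{-\gamma}h_\rho$ for $k\le m_0$. So \eqref{boot} holds for $j=0$.

Assume \eqref{boot} for some $j$. Then \eqref{key-hyp} holds with $v=h$ and $n=m_j$, and $V_{m_j}\le2h_\rho$. Let $m_j\le k\le m_{j+1}$ and $x\in K$. By Lemma \ref{lem-almost} and \eqref{hOmega},
\[
|V_{k-m_j}-h|\le c\,m_j^{-\gamma/2}\,\Omega_{x,\sqrt{m_j}}.
\]
Lemma \ref{lem-key}, with $u=V_{k-m_j}$ and $a=1$, yields
\begin{equation}\label{cauchy}
|V_k-V_{m_j}|(x)\le c\,m_j^{-\gamma/2}h_\rho(x).
\end{equation}
Summing these bounds over the indices $0,\dots,j$, we get
\begin{equation}\label{sum}
|V_k-h|\le c_2\,\rho^{-\gamma}h_\rho,\qquad k\le m_{j+1},
\end{equation}
where $c_2$ depends on neither $j$ nor $\rho$. If $c_2\rho^{-\gamma}\le1/(2c_1)$, this gives \eqref{boot} for $j+1$.

Hence there is $\rho_0$ such that \eqref{boot}, \eqref{cauchy} and \eqref{sum} hold for all integers $\rho\ge\rho_0$ and all $j$. By \eqref{cauchy} with $\rho=\rho_0$, the limit $V$ exists and $|V_n-V|\le cn^{-\gamma/2}h_1$. Since $\oT h_1$ is finite, \eqref{domination} allows us to pass to the limit in $QV_n=V_{n+1}$. Thus $QV=V$.

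The bound \eqref{Vh} follows from \eqref{sum} and \eqref{growth}. Taking $\rho=\delta(x)$ in it gives $V(x)/h(x)=1+O(\delta(x)^{-\ee})$. By \eqref{boot}, $V\ge h/2$ at depth at least $\rho_0$. So Lemma \ref{lem-key} applies with $v=V$ and $\rho=\rho_0$, for every $n$. As $V\le ch_1$, it takes the following form: for $u\ge0$ and $a,\eta\ge0$,
\begin{equation}\label{transfer}
|u-aV|\le\eta\,\Omega_{x,\sqrt n}\ \text{ on }K\quad\Longrightarrow\quad|Q^nu(x)-aV(x)|\le c\,\eta\,h_1(x).
\end{equation}

Finally, let $V'\ge0$ satisfy $QV'=V'$ and \eqref{Vh}. Then $|V'-V|\le cn^{-\ee/2}\Omega_{x,\sqrt n}$ by \eqref{hOmega}. Applying \eqref{transfer} and letting $n\to\infty$ gives $V'(x)=V(x)$. \qed

\section{Proofs of the heat kernel limit theorems}

\subsection{The case of large starting points}
For $f\in\mathcal F$ write $f_n=f(\cdot/\sqrt n)$. The next estimate has an additive error, so by itself it is useful only at depth close to $\sqrt n$ or larger.

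\begin{lemma}\label{lem-large}
For $f\in\mathcal F$ and $n/2\le k\le n$,
\[
\big\|Q^kf_n-(P_{k/n}f)(\cdot/\sqrt n)\big\|\le c\,n^{-\gamma}.
\]
\end{lemma}

\begin{proof}
Let $f^\theta$ be given by \eqref{ftheta}. Let $\psi$ be the sum of the functions $\psi_\theta$ of Lemma \ref{lem-decay} for $Z=\partial K$ and $Z=\partial A$; the second term is omitted if $\partial A$ is empty. Then $0\le f\one_K-f^\theta\le\psi$ and $\Lip(\psi)\le2/\theta$. By Lemma \ref{lem-decay},
\[
0\le P_{k/n}f-P_{k/n}f^\theta\le\oG_{k/n}\psi\le c\,\theta^\alpha.
\]
By \eqref{domination}, Lemma \ref{lem-CLT} and scaling,
\[
0\le Q^kf_n-Q^k(f^\theta)_n\le\oT^k\big(\psi(\cdot/\sqrt n)\big)\le c\,\theta^\alpha+c\,\theta^{-1}n^{-\gamma}.
\]
If $\theta\sqrt n\ge2$, Lemma \ref{lem-killed} with $s=\theta\sqrt n/2$ gives
\[
\big\|Q^k(f^\theta)_n-(P_{k/n}f^\theta)(\cdot/\sqrt n)\big\|\le c\,\theta^{-3}n^{-\gamma/2}.
\]
It remains to take for $\theta$ a small negative power of $n$. Bounded values of $n$ are covered by enlarging $c$.
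\end{proof}

\subsection{Proof of Theorems \ref{thm-tau} and \ref{thm-clt}}
Theorem \ref{thm-tau} is the case $f=1$ of Theorem \ref{thm-clt}. Fix $x\in K$ and put $a=n^{-p/2}L_f(x/\sqrt n)$. By homogeneity, $h_{\sqrt n}(x)=n^{p/2}h_1(x/\sqrt n)$. Lemma \ref{lem-L} thus shows that $0\le a\le c/h_{\sqrt n}(x)$, and that it suffices to prove
\begin{equation}\label{goal}
|Q^nf_n(x)-aV(x)|\le c\,n^{-\ee}\frac{h_1(x)}{h_{\sqrt n}(x)}.
\end{equation}
For bounded $n$ this follows from \eqref{growth}, since $Q^nf_n\le1$ and $V\le ch_1$.

Let $\gamma$ be as in Lemma \ref{lem-large}, and put $\theta=\gamma/(1+\beta)$ and $m=\lceil n^{1-\theta}\rceil$. We may assume that $m\le n/2$. Apply \eqref{freeze} with $t=1-m/n$, at the points $y/\sqrt n$ and $x/\sqrt n$. Using \eqref{growth} and $\beta+\alpha\le q$, we get
\begin{align*}
\Big|P_{1-m/n}f\Big(\frac y{\sqrt n}\Big)-ah(y)\Big|
&\le c\Big(\frac{|y-x|+\sqrt m}{\sqrt n}\Big)^\alpha\frac{h_{|y-x|+\sqrt m}(x)}{h_{\sqrt n}(x)}\\
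&\le c\Big(\frac mn\Big)^{\alpha/2}\frac{\Omega_{x,\sqrt m}(y)}{h_{\sqrt n}(x)}.
\end{align*}
The error in Lemma \ref{lem-large} can be written in the same form. Indeed, by \eqref{growth},
\[
n^{-\gamma}\le c\,n^{-\gamma}\Big(\frac nm\Big)^{\beta/2}\frac{h_{\sqrt m}(x)}{h_{\sqrt n}(x)}\le c\,n^{-\gamma/2}\frac{\Omega_{x,\sqrt m}(y)}{h_{\sqrt n}(x)}.
\]
Therefore
\begin{equation}\label{middle}
|Q^{n-m}f_n-ah|\le c\,n^{-\ee}\frac{\Omega_{x,\sqrt m}}{h_{\sqrt n}(x)}\quad\text{on }K.
\end{equation}
By \eqref{Vh} with $\rho=\sqrt m$, \eqref{hOmega} and the bound on $a$, we may replace $ah$ by $aV$ in \eqref{middle}, after decreasing $\ee$. We now apply \eqref{transfer}, with $m$ in place of $n$, to $u=Q^{n-m}f_n$. This gives \eqref{goal}. \qed

\subsection{Proof of Theorem \ref{thm-mart}}
Let $Q_+$ and $Q_-$ be the operators \eqref{defQ} obtained by taking the supremum, respectively the infimum, over all $\mu\in\mathscr M$ with identity covariance. Both are associated with $F(H)=\frac12\tr H$, so they share $h$, $p$ and $L_f$. Let $V_+$ and $V_-$ be their harmonic functions. For a Borel function $g\ge0$ with $g\le c(1+|\cdot|)^q$, induction on $k$ shows that, on the event $\{\tau_x>m\}$,
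\begin{equation}\label{sandwich}
Q_-^kg(x+S_m)\le\mathbb E\big(g(x+S_{m+k});\tau_x>m+k\,\big|\,\mathscr F_m\big)\le Q_+^kg(x+S_m).
\end{equation}
By \eqref{sandwich}, and by \eqref{transfer} for $Q_+$ with $a=0$,
\begin{equation}\label{mart-weight}
\mathbb E\big(\Omega_{x,\sqrt m}(x+S_m);\tau_x>m\big)\le Q_+^m\Omega_{x,\sqrt m}(x)\le c\,h_1(x).
\end{equation}

Put $\mathcal V_m=\mathbb E(h(x+S_m);\tau_x>m)$. We combine \eqref{sandwich}, Lemma \ref{lem-almost} for $Q_\pm$, \eqref{hOmega} and \eqref{mart-weight}. This gives $|\mathcal V_{m+k}-\mathcal V_m|\le cm^{-\gamma/2}h_1(x)$ for $k\le m$. Hence $\mathcal V(x)$ exists and
\begin{equation}\label{mart-V}
|\mathcal V_m-\mathcal V(x)|\le c\,m^{-\gamma/2}h_1(x).
\end{equation}
Since $V_-\le\mathcal V\le V_+$ by \eqref{sandwich}, the function $\mathcal V$ satisfies \eqref{Vh}.

Finally, let $a$ and $m$ be as in the previous subsection. The bound \eqref{middle} holds for both $Q_+$ and $Q_-$, with the same $a$. By \eqref{sandwich} and \eqref{mart-weight},
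\[
\big|\mathbb E\big(f_n(x+S_n);\tau_x>n\big)-a\mathcal V_m\big|\le c\,n^{-\ee}\frac{h_1(x)}{h_{\sqrt n}(x)}.
\]
Together with \eqref{mart-V} and $a\le c/h_{\sqrt n}(x)$, this is the analogue of \eqref{goal}. \qed

\end{document}
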